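\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\lptri}{\mathrm{LP}_{\Delta}}
\newcommand{\lpstc}{\mathrm{LP}_{\mathrm{STC}}}
\newcommand{\lpclq}{\mathrm{LP}_{\mathrm{clique}}}
\newcommand{\optcd}{\mathrm{OPT}_{\mathrm{CD}}}
\newcommand{\ptitle}[1]{\medskip\noindent{\bf #1.}}

\title{An Optimal Combinatorial Approximation for Cluster Deletion\\ from Bad Triangle Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster Deletion (CD) asks for the fewest edges whose removal turns a graph into a disjoint union of cliques. It is Correlation Clustering with negative edges as hard constraints. The best possible approximation ratio is $2$ under the Unique Games Conjecture, but reaching it has required a linear program with $\Theta(n^3)$ constraints. The fast algorithms, which are based on covering bad triangles, have stopped at ratio $3$.
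We show that the CD optimum is at most twice the value of a fractional bad triangle cover on the edges, which is tight. The proof is a new pivot procedure. It gives a combinatorial $2$-approximation in $\bigO(n+m^2)$ time and a $(2+\epsilon)$-approximation in $\bigO(n+m^{3/2}/\epsilon)$ time.
As a second application, we obtain a $3/2$-approximation on every graph class in which maximum-weight cliques can be found in polynomial time. This improves the ratio $2$ for perfect graphs and the ratio $1.92$ for graphs of bounded clique number.
\end{abstract}

\section{Introduction}
In a complete signed graph, each pair of vertices is marked as similar (positive) or dissimilar (negative). Correlation Clustering (CC) seeks a partition of the vertices that contradicts as few of these marks as possible \citep{bansal}. In Cluster Deletion (CD), a negative pair may never share a cluster \citep{shamir}. Writing $G=(V,E)$ for the graph of positive edges, CD asks for a partition of $V$ into cliques of $G$ that cuts the fewest edges. The problem arose in the clustering of gene networks and is also a basic model of community detection \citep{vgw}.

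The local obstruction in both problems is the \emph{bad triangle}, which has two positive edges and one negative edge. A \emph{cover} is a set of edges meeting every bad triangle. Covers are much cheaper to compute than clusterings, and a recent line of work builds fast clustering algorithms in two steps: find a small cover, then turn it into clusters \citep{veldt22,balmaseda,chs,fischer,veldt26,at}.

Each step costs a factor in the approximation ratio. \citet{at} round fractional covers within a factor of $2$. They observe that a lossless second step would then give a $2$-approximate clustering, and they ask whether the cover and clustering optima coincide. The answer is no. The two optima can differ by a factor of $10/9$ for CC \citep{caoxu} and by a factor of $8/7$ for CD \citep{gk}.

In this paper, we show that for CD the two losses do not multiply. A fractional cover can be turned into cliques at a total loss of $2$, the factor that is already needed for the first step alone.

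\subsection{Results for general graphs}
\label{sec:resgen}
Let $n=|V|$ and $m=|E|$, and let $\optcd$ be the CD optimum. Let $\lpstc$ be the minimum weight of a fractional cover that uses only positive edges (Section~\ref{sec:pre}). It is the standard relaxation of the Minimum Strong Triadic Closure problem, MinSTC \citep{sintos}, and $\lpstc\le\optcd$.

We first recall the existing baselines. \citet{vgw} obtain a $2$-approximation by rounding the metric LP, which has $\Theta(n^3)$ triangle inequalities. To avoid this LP, \citet{veldt22} gave $4$-approximations that compare against $\lpstc$. \citet{balmaseda} improved the ratio to $3$ and showed that $\lpstc$ can be solved by a minimum cut. To our knowledge, $3$ is the best ratio known for a combinatorial algorithm, and the best known bound on $\optcd/\lpstc$. Our main result replaces it by $2$.

\begin{theorem}
\label{thm:main}
Every graph satisfies $\optcd\le 2\,\lpstc$. Moreover, there are randomized combinatorial algorithms that return a partition into cliques
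\begin{enumerate}
\item[(i)] of expected cost at most $2\,\lpstc$, in $\bigO(n+m^2)$ time;
\item[(ii)] of expected cost at most $(2+\epsilon)\,\lpstc$, in $\bigO(n+m^{3/2}/\epsilon)$ time, for any $\epsilon\in(0,1]$.
\end{enumerate}
Both can be derandomized in $\bigO(nm^{3/2})$ additional time.
\end{theorem}

The factor $2$ is the exact integrality gap (Lemma~\ref{lem:gaps}). It is also the best ratio available to any polynomial-time algorithm under the Unique Games Conjecture \citep{caoxu}. For fixed $\epsilon$, the time in (ii) equals the worst-case time for listing the triangles of $G$. Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\centering
\caption{Approximation ratios for CD.}
\label{tab:results}
\smallskip
\begin{tabular}{llll}
\toprule
Graphs & Method & Ratio & Reference\\
\midrule
all & metric LP & $2$ & \citet{vgw}\\
all & bad triangle covers & $4$ & \citet{veldt22}\\
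all & bad triangle covers & $3$ & \citet{balmaseda}\\
all & bad triangle covers & $\mathbf{2}$ & Theorem~\ref{thm:main}\\
\midrule
perfect & repeated maximum clique & $2$ & \citet{dessmark}\\
bounded clique number & cluster LP & $1.92$ & \citet{caoxu}\\
both classes & cluster LP and covers & $\mathbf{3/2}$ & Theorem~\ref{thm:clique}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Results for graphs with tractable cliques}
The hardness of CD below ratio $2$ comes from the hardness of finding large cliques. It is therefore natural to ask what is possible when cliques are easy to find. CD remains NP-hard in this setting, for instance on chordal graphs \citep{bonomo} and on graphs of bounded degree \citep{ku}.

Repeatedly removing a maximum clique gives ratio $2$ \citep{dessmark}. For graphs of bounded clique number, \citet{caoxu} obtain ratio $1.92$ by applying the rounding of \citet{kkv} to the cluster LP restricted to cliques. We denote this program by $\lpclq$ (Section~\ref{sec:pre}). Theorem~\ref{thm:main} leads to a better and more general bound.

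\begin{theorem}
\label{thm:clique}
Every graph satisfies $\optcd\le\frac32\,\lpclq$. CD has a deterministic polynomial-time $\frac32$-approximation on every class of graphs on which a maximum-weight clique can be found in polynomial time. This includes perfect graphs and graphs of bounded clique number.
\end{theorem}

\subsection{Connections to CC}
\label{sec:connections}
The program $\lpstc$ is the bad triangle cover LP of \citet{at}, denoted $\lptri$, with the variables of the negative edges fixed to zero. Theorem~\ref{thm:main} thus achieves, for hard negative edges, the ratio that they hoped to obtain from covers.

We have not been able to extend it to CC itself. Our pivot procedure starts from a half-integral cover, and $\lptri$ need not have a half-integral optimum. The best ratio against $\lptri$ that we know of remains the $2.4$ of \citet{chs}.

\ptitle{Open Question}
\emph{Is the CC optimum of a complete signed graph always at most $2\,\lptri$?}

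\section{Other Related Work}
The first approximations for CD were adapted from CC, with ratios $4$ \citep{cgw} and $3$ \citep{vzw}. Most later algorithms, including ours, follow the pivot scheme of \citet{acn}.

For CC, the cluster LP of \citet{clusterlp} has led to ratio $1.3865+\epsilon$ \citep{gss}. CD is a special case of Constrained CC, in which arbitrary pairs may be forced together or apart. Fast algorithms for that problem based on covers were given by \citet{fischer} and \citet{veldt26}, the latter with ratio $3+\epsilon$. \citet{caoxu2} obtain an optimal approximation for it from a much stronger LP.

By LP duality, Theorem~\ref{thm:main} bounds $\optcd$ by twice the maximum fractional packing of induced two-edge paths. In this form it resembles the fractional version of Tuza's conjecture proved by \citet{kriv}. The difference is that the edges we delete must also destroy every obstruction created by the deletions themselves.

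\section{Approximation Algorithms}
This section describes the algorithms behind Theorems~\ref{thm:main} and~\ref{thm:clique}. Their common ingredient, the pivot procedure, is presented in Section~\ref{sec:covtoclq}. All proofs are in the Appendix.

\subsection{Preliminaries}
\label{sec:pre}
From now on, an \emph{edge} is a positive edge. A \emph{wedge} is a pair of edges $uv,uw$ with $v\ne w$ and $vw\notin E$, that is, the positive part of a bad triangle. A \emph{triangle} is a triangle of $G$. We write $t$ for the number of triangles. It satisfies $t=\bigO(m^{3/2})$, and the triangles can be listed in $\bigO(n+m^{3/2})$ time \citep{chiba}. We assume that adjacency can be tested in constant time, for example by hashing. The \emph{cost} of a partition into cliques is the number of edges it cuts.

The first relaxation is
\begin{equation}
\min\ \sum_{e\in E}x_e\qquad\text{s.t.}\qquad x_e+x_f\ge1\ \text{ for every wedge }\{e,f\},\qquad x\ge0. \tag{$\lpstc$}
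\end{equation}
A feasible solution with values in $\{0,\frac12,1\}$ is called a \emph{half-integral cover}.

The second relaxation has a variable $z_S\ge0$ for every nonempty clique $S$:
\begin{equation}
\min\ \sum_{e\in E}x_e\qquad\text{s.t.}\qquad \sum_{S\ni v}z_S=1\ \ (v\in V),\qquad x_{uv}=1-\sum_{S\supseteq\{u,v\}}z_S\ \ (uv\in E). \tag{$\lpclq$}
\end{equation}
We use the name of each program for its optimal value as well. No clique contains both edges of a wedge, so the vector $x$ of a solution to $\lpclq$ is feasible for $\lpstc$. Hence $\lpstc\le\lpclq\le\optcd$.

\subsection{An algorithm based on $\lpstc$}
The program $\lpstc$ is the vertex cover LP of the graph whose vertices are the edges of $G$ and whose edges are the wedges. By the classical reduction of \citet{nt}, it has a half-integral optimum that can be read off a bipartite matching. This was used for CD by \citet{balmaseda}.

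The bipartite graph can be much larger than $G$, so we never build it. Instead, we run the matching algorithm of \citet{hk} on an implicit representation, using the standard technique for searching the complement of a graph \citep{dgm}.

\begin{lemma}
\label{lem:cover}
For every integer $k\ge1$, a half-integral cover of weight at most $(1+1/k)\,\lpstc$ can be found in $\bigO(n+k(m+t))$ time. One of weight exactly $\lpstc$ can be found in $\bigO(n+\sqrt m\,(m+t))$ time.
\end{lemma}

Algorithm~\ref{algo:main} passes this cover to the pivot procedure, which loses a factor of $2$ (Theorem~\ref{thm:pivot}).

\begin{algorithm}[t]
\caption{A combinatorial $2$-approximation for CD.}
\label{algo:main}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} Graph $G=(V,E)$.
\STATE Compute an optimal half-integral cover $x$ by Lemma~\ref{lem:cover}.
\STATE {\bfseries Return:} the output of Algorithm~\ref{algo:pivot} on $G$ and $x$.
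\end{algorithmic}
\end{algorithm}

\begin{remark}
The size of the matching in Lemma~\ref{lem:cover} is at most $2\,\optcd$. Each run therefore also provides a lower bound against which its output can be checked.
\end{remark}

\subsection{An algorithm based on $\lpclq$}
Algorithm~\ref{algo:clique} returns the better of two partitions. The first comes from the rounding of \citet{kt}, which \citet{clusterlp} applied to the cluster LP. Its guarantee is weakest on edges with small $x_e$.

\begin{lemma}
\label{lem:kt}
Given a solution $(x,z)$ to $\lpclq$, one can find a partition into cliques of cost at most $\sum_{e\in E}\frac{2x_e}{1+x_e}$, in time polynomial in the size of $G$ and of the solution.
\end{lemma}

The second partition is the output of Algorithm~\ref{algo:main}, which does not look at $(x,z)$. The next lemma shows that its guarantee is strongest on edges with small $x_e$. Pairing Lemma~\ref{lem:kt} with a bound proportional to $x_e^2/(1+x_e)$ is an idea of \citet{clusterlp}.

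\begin{lemma}
\label{lem:quad}
Every feasible solution $x\in[0,1]^E$ to $\lpstc$ satisfies $2\,\lpstc\le\sum_{e\in E}\frac{6x_e^2}{1+x_e}$.
\end{lemma}

It remains to solve $\lpclq$, which may have exponentially many variables.

\begin{lemma}
\label{lem:solve}
An optimal solution to $\lpclq$ of polynomial size can be found in polynomial time, given an oracle for maximum-weight cliques in $G$ under nonnegative vertex weights.
\end{lemma}

\begin{algorithm}[t]
\caption{A $3/2$-approximation for CD on graphs with tractable cliques.}
\label{algo:clique}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} Graph $G=(V,E)$ and a maximum-weight clique oracle for $G$.
\STATE Solve $\lpclq$ by Lemma~\ref{lem:solve}, and round the solution to a partition $P_1$ by Lemma~\ref{lem:kt}.
\STATE Let $P_2$ be the output of the deterministic version of Algorithm~\ref{algo:main}.
\STATE {\bfseries Return:} the cheaper of $P_1$ and $P_2$.
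\end{algorithmic}
\end{algorithm}

\section{Hardness of Approximation}
We now discuss how far the two theorems can be improved, starting with the relaxations. Both examples in the next lemma are known from CC \citep{cgw,clusterlp}. We include the short proofs for CD.

\begin{lemma}
\label{lem:gaps}
The supremum of $\optcd/\lpstc$ over all graphs is at least $2$. The supremum of $\optcd/\lpclq$ is at least $4/3$.
\end{lemma}

The integrality gap of $\lpstc$ is therefore exactly $2$, and that of $\lpclq$ lies between $4/3$ and $3/2$. On general graphs, no stronger relaxation is likely to help.

\begin{theorem}[\citealp{caoxu}]
For every constant $c>1$, a polynomial-time $c$-approximation for CD yields a polynomial-time $c$-approximation for Vertex Cover.
\end{theorem}

Approximating Vertex Cover within $2-\epsilon$ is NP-hard under the Unique Games Conjecture \citep{kr}, and a recent preprint states this hardness unconditionally \citep{openai}. So the ratio in Theorem~\ref{thm:main} is optimal, and some restriction on the graph is needed in Theorem~\ref{thm:clique}.

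\section{From Covers to Cliques}
\label{sec:covtoclq}
A half-integral cover $x$ splits the edges into
\[
H=\{e:x_e=0\},\qquad M=\{e:x_e=\tfrac12\},\qquad Z=\{e:x_e=1\}.
\]
We write $N_H(v)$, $N_M(v)$ and $N_Z(v)$ for the neighbors of $v$ along edges of each type, and we set $h(v)=|N_H(v)|$. Let $w\prec u$ mean that $h(w)<h(u)$, or that $h(w)=h(u)$ and $w$ precedes $u$ in a fixed order of $V$. All of these notions refer to the graph that remains at the current step.

The earlier algorithms pick a pivot $u$ and use $\{u\}\cup N_H(u)$ as the next cluster. Algorithm~\ref{algo:pivot} enlarges this cluster in two steps. It first takes as candidates the $M$-neighbors $w$ with $w\prec u$. It then discards a maximal set of disjoint non-adjacent pairs of candidates, as in the textbook $2$-approximation for Vertex Cover, and adds the remaining candidates.

\begin{algorithm}[t]
\caption{Pivot procedure for turning a half-integral cover into cliques.}
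\label{algo:pivot}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} Graph $G=(V,E)$ and a half-integral cover with edge classes $H,M,Z$.
\STATE $P\leftarrow\emptyset$.
\WHILE{$G$ has a vertex}
  \STATE Choose a vertex $u$ of $G$ uniformly at random, and set $I\leftarrow\emptyset$.
  \FOR{every $w\in N_M(u)$ with $w\prec u$}
    \IF{some $w'\in I$ is not adjacent to $w$}
      \STATE Remove one such $w'$ from $I$. We say that $w$ and $w'$ are \emph{paired}.
    \ELSE
      \STATE Add $w$ to $I$.
    \ENDIF
  \ENDFOR
  \STATE $C_u\leftarrow\{u\}\cup N_H(u)\cup I$.
  \STATE Add $C_u$ to $P$, and delete its vertices from $G$.
\ENDWHILE
\STATE {\bfseries Return:} Partition $P$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:pivot}
Algorithm~\ref{algo:pivot} runs in $\bigO(n+m+t)$ time and returns a partition into cliques of expected cost at most $2\sum_{e\in E}x_e=|M|+2|Z|$. A partition within the same bound can be found deterministically in $\bigO(n+nm^{3/2})$ time.
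\end{theorem}

\ptitle{Proof sketch}
Each edge $e$ receives a budget of $2x_e$, which is released when $e$ leaves the graph. Edges in $M\cup Z$ can pay for being cut, so only the edges in $H$ are a concern.

With the cluster $\{u\}\cup N_H(u)$, an edge of $H$ is cut only through a triangle with exactly two edges in $H$. Two of the three pivots in such a triangle cut an edge of $H$. The remaining pivot keeps the third edge uncut and saves its budget. If the third edge is in $Z$, the saving of $2$ pays for both cuts. If it is in $M$, the saving is only $1$, which explains the earlier ratio of $3$.

To remove this deficit, it suffices that \emph{one} endpoint of each edge in $M$ adds the other endpoint to its cluster. Adding a candidate $w$ saves one unit for every vertex of $\{u\}\cup N_H(u)$, and it cuts at most $h(w)$ new edges of $H$. This is affordable because $w\prec u$.

Candidates may also be non-adjacent to each other. If $w$ and $w'$ are paired, then every common $H$-neighbor of $u$ and $w$ must be joined to $w'$ by an edge of $Z$. The spare budget of these edges pays exactly for leaving $w$ out.

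\section{Conclusions}
We have shown that bad triangle covers suffice for an optimal approximation of Cluster Deletion. The resulting algorithm consists of a bipartite matching and one pass of pivoting. The same procedure improves the best known ratio on graphs in which cliques are easy to find.

Three questions remain. The first is the extension to CC posed in Section~\ref{sec:connections}. The second is whether the integrality gap of $\lpclq$ is exactly $4/3$. The third is whether Theorem~\ref{thm:main} has an integral form in the spirit of Tuza's conjecture: is $\optcd$ at most twice the maximum number of edge-disjoint wedges?

\appendix
\section{Proofs}

\ptitle{Proof of Lemma~\ref{lem:cover}}
\begin{proof}
Let $\Gamma$ be the bipartite graph with a left copy $e_L$ and a right copy $e_R$ of every $e\in E$. For each wedge $\{e,f\}$, it has the two edges $e_Lf_R$ and $f_Le_R$.

Let $K$ be a vertex cover of $\Gamma$, and set $x_e=\frac12|K\cap\{e_L,e_R\}|$. The two edges of $\Gamma$ that come from a wedge are disjoint, so $K$ contains at least two of their four endpoints. Hence $x$ is a half-integral cover of weight $|K|/2$.

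Next, consider a matching of size $\mu$ in $\Gamma$ and an optimal solution $x^*$ to $\lpstc$. Sum the inequality $x^*_e+x^*_f\ge1$ over all matched edges $e_Lf_R$. Each variable occurs at most twice, so
\begin{equation}
\label{eq:weak}
\mu\le2\,\lpstc .
\end{equation}

\emph{From a matching to a vertex cover.}
We use two properties of the algorithm of \citet{hk}. After $k$ phases, the matching has no augmenting path with at most $2k-1$ edges. After $\bigO(\sqrt m)$ phases, the matching is maximum.

Let $\mu$ be the size of the matching after $k$ phases. Let $A_0$ be the set of unmatched left vertices. For $i=1,\dots,k$, let $B_i$ be the set of neighbors of $A_{i-1}$ outside $B_1\cup\dots\cup B_{i-1}$. Every vertex of $B_i$ is matched, since otherwise there would be an augmenting path with $2i-1$ edges. Let $A_i$ be the set of their partners.

For $1\le j\le k$, let $K_j$ consist of $B_1\cup\dots\cup B_j$ and all left vertices outside $A_0\cup\dots\cup A_{j-1}$. Every neighbor of $A_0\cup\dots\cup A_{j-1}$ lies in $B_1\cup\dots\cup B_j$, so $K_j$ is a vertex cover. Its size is
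\[
|K_j|=\sum_{i\le j}|B_i|+\mu-\sum_{1\le i<j}|A_i|=\mu+|B_j|.
\]
The sets $B_j$ are disjoint and consist of matched vertices, so one of them has size at most $\mu/k$. By Eq.~\eqref{eq:weak}, the corresponding half-integral cover has weight at most $(1+1/k)\,\lpstc$.

If the matching is maximum, we continue the layering until $B_j=\emptyset$. Then $|K_j|=\mu$, and the cover has weight $\lpstc$.

\emph{Running time.}
It suffices to perform a phase in $\bigO(m+t)$ time. A phase consists of a breadth-first search, which computes the layers, and a depth-first search through the layers. Each search scans every left vertex at most once and enters every right vertex at most once.

For the breadth-first search, keep for each non-isolated vertex $v$ of $G$ a doubly linked list of the right copies of edges at $v$ that have not yet been entered. To scan $(uv)_L$, walk through the lists of $u$ and $v$. An entry $(uw)_R$ in the list of $u$ is a neighbor of $(uv)_L$ unless $w=v$ or $vw\in E$, and likewise for the list of $v$. A neighbor is entered and deleted from both of its lists, and any other entry is skipped.

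There are at most $m$ deletions. The scan of $(uv)_L$ skips at most two entries for each triangle containing $uv$, and two more for $(uv)_R$. The total time is therefore $\bigO(m+t)$.

The depth-first search works in the same way, with a separate list for each vertex and layer. The nonempty lists, and the pointers to them from the left vertices, are built by bucket sorting in $\bigO(m)$ time. A recursive call changes only lists of later layers, so an interrupted scan can resume where it stopped. The same count applies.
\end{proof}

\ptitle{Proof of Lemma~\ref{lem:kt}}
\begin{proof}
Give each edge $e$ the budget $2x_e/(1+x_e)$. Let $U\ne\emptyset$ be the set of unclustered vertices. For a clique $S$, let $g(S)$ be the total budget of the edges of $G[U]$ that meet $S$, minus the number of edges of $G[U]$ with exactly one endpoint in $S$.

For an edge $e$, the cliques that meet $e$ have total $z$-weight $1+x_e$. Those that contain exactly one endpoint of $e$ have total weight $2x_e$. Hence $\sum_Sz_S\,g(S)=0$.

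Cliques disjoint from $U$ have $g(S)=0$, and some clique with $z_S>0$ meets $U$. So there is a clique $S$ with $z_S>0$, $S\cap U\ne\emptyset$ and $g(S)\ge0$. Make $S\cap U$ a cluster and repeat. The edges cut in each step are paid for by the budgets of the edges removed in that step.
\end{proof}

\ptitle{Proof of Lemma~\ref{lem:quad}}
\begin{proof}
Let
\[
\phi(s)=\frac{6s^2}{1+s}=6\Big(s-1+\frac1{1+s}\Big).
\]
This function is increasing and convex on $[0,1]$, with $\phi(0)=0$ and $\phi(\frac12)=1$. Draw $r\in(0,\frac12]$ with $\Pr[r\le s]=\phi(s)$ for $0\le s\le\frac12$. Set
\[
x'_e=\begin{cases}0&\text{if }x_e<r,\\ 1&\text{if }x_e>1-r,\\ \frac12&\text{otherwise.}\end{cases}
\]
If $\{e,f\}$ is a wedge and $x'_e=0$, then $x_f\ge1-x_e>1-r$, so $x'_f=1$. Thus $x'$ is a half-integral cover.

If $x_e\le\frac12$, then $\Exp[2x'_e]=\Pr[r\le x_e]=\phi(x_e)$. If $x_e>\frac12$, then
\[
\Exp[2x'_e]=1+\Pr[r>1-x_e]=2-\phi(1-x_e)\le\phi(x_e),
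\]
because $\phi(x_e)+\phi(1-x_e)\ge2\phi(\frac12)=2$ by convexity. Therefore $2\,\lpstc\le\Exp[2\sum_ex'_e]\le\sum_e\phi(x_e)$.
\end{proof}

\ptitle{Proof of Lemma~\ref{lem:solve}}
\begin{proof}
The objective of $\lpclq$ equals $m-\sum_S\binom{|S|}2z_S$. We may relax the constraints to $\sum_{S\ni v}z_S\le1$, since any missing weight can be placed on singletons. The dual of maximizing $\sum_S\binom{|S|}2z_S$ is then
\[
\min\ \sum_{v\in V}\pi_v\qquad\text{s.t.}\qquad\sum_{v\in S}\pi_v\ge\binom{|S|}2\ \text{ for every clique }S,\qquad\pi\ge0 .
\]
For all nonnegative integers $k$ and $j$,
\[
\binom k2-jk+\binom{j+1}2=\frac{(k-j)(k-j-1)}2\ge0,
\]
with equality at $j=k$. Hence a clique $S$ violates its dual constraint if and only if
\[
\sum_{v\in S}(j-\pi_v)>\binom{j+1}2\qquad\text{for some }j\in\{1,\dots,n\}.
\]
For each $j$, we test this by calling the oracle with weights $\max\{j-\pi_v,0\}$ and discarding the vertices of weight zero from its answer.

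The dual thus has a polynomial-time separation oracle. The ellipsoid method then finds, in polynomial time, an optimal primal solution supported on polynomially many cliques \citep[Chapter~6]{gls}.
\end{proof}

\ptitle{Proof of Lemma~\ref{lem:gaps}}
\begin{proof}
In a star with $k$ edges, $\optcd=k-1$, while $x\equiv\frac12$ is feasible for $\lpstc$. The ratio is at least $2(k-1)/k$.

For the second claim, let $G$ be the line graph of the complete graph $K_q$. Each triple $\{a,b,c\}$ of vertices of $K_q$ gives a triangle $\{ab,ac,bc\}$ in $G$. These triangles partition the $3\binom q3$ edges of $G$.

For each vertex $a$ of $K_q$, give weight $\frac12$ to the clique of all pairs containing $a$. This is feasible for $\lpclq$ with $x\equiv\frac12$, so $\lpclq\le\frac32\binom q3$.

Now take any partition of $G$ into cliques. If it leaves two edges of a triangle $\{ab,ac,bc\}$ uncut, then this triangle lies in one cluster. The triangle is a maximal clique, so it is the whole cluster. This can happen for at most $\frac13\binom q2$ triples, and every other triple contributes at least two cut edges. Thus $\optcd\ge2\binom q3-\frac23\binom q2$, and the resulting lower bound on the ratio tends to $4/3$.
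\end{proof}

\ptitle{Proof of Theorem~\ref{thm:pivot}}
A half-integral cover remains one on every induced subgraph. We fix an iteration and let $G$ denote the current graph. If one edge of a wedge is in $H$, then the other is in $Z$. We use this fact in two forms, for distinct vertices $a,b,c$:
\begin{align}
&ab\in H\ \text{ and }\ ac\in H\cup M&&\Longrightarrow\quad bc\in E;\label{eq:p1}\\
&ab\in H,\ \ ac\in E\ \text{ and }\ bc\notin E&&\Longrightarrow\quad ac\in Z.\label{eq:p2}
\end{align}

First, $C_u$ is a clique. The pivot $u$ is adjacent to all other members. By~\eqref{eq:p1}, each vertex of $N_H(u)$ is adjacent to all other vertices of $N_H(u)\cup I$. The set $I$ is a clique by construction.

For a vertex set $C$, define its \emph{surplus} by
\[
s(C)=\sum_{e\in E:\,e\cap C\ne\emptyset}2x_e\;-\;\big|\{e\in E:|e\cap C|=1\}\big|.
\]
Edges disjoint from $C$ contribute nothing. The other edges contribute as follows.
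\begin{center}
\begin{tabular}{lccc}
\toprule
& $H$ & $M$ & $Z$\\
\midrule
both endpoints in $C$ & $0$ & $1$ & $2$\\
exactly one endpoint in $C$ & $-1$ & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

For distinct vertices $u$ and $w$, let
\[
c(u,w)=|N_H(u)\cap N_H(w)|\qquad\text{and}\qquad\zeta(u,w)=|N_H(u)\cap N_Z(w)|.
\]
Let $m_u$ and $k_u$ be the numbers of edges of $M$ and of $Z$, respectively, with both endpoints in $N_H(u)$. Define
\[
\sigma(u)=m_u+2k_u-\sum_{w\in N_M(u):\,u\prec w}c(u,w)-\sum_{w\in N_Z(u)}c(u,w).
\]
The analysis rests on two lemmas.

\begin{lemma}
\label{lem:zero}
$\sum_u\sigma(u)=0$, where the sum is over the vertices of the current graph.
\end{lemma}

\begin{lemma}
\label{lem:surplus}
For every pivot $u$, it holds that $s(C_u)\ge\sigma(u)$.
\end{lemma}

We first derive the theorem from them. By the two lemmas, the surplus of each cluster has nonnegative expectation, conditioned on all earlier iterations. Each edge leaves the graph exactly once. So the surpluses of all clusters add up to $2\sum_ex_e$ minus the cost of the output. There are at most $n$ iterations, and taking expectations gives the bound on the cost.

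For the running time, deleting vertices and updating the values $h(v)$ takes $\bigO(n+m)$ time in total. To process a candidate $w$, we scan $I$ until we meet a vertex that is not adjacent to $w$. Every adjacent vertex $w'$ seen in this scan gives a triangle $uww'$. No triangle is charged twice, because $u$ is deleted at the end of the iteration. The total time is $\bigO(n+m+t)$.

For the deterministic version, choose in each iteration a pivot with $\sigma(u)\ge0$, which exists by Lemma~\ref{lem:zero}. Then every cluster has nonnegative surplus. After discarding isolated vertices and listing the triangles once, all values $\sigma(u)$ can be computed in $\bigO(m+t)$ time per iteration. This gives the bound $\bigO(n+nm^{3/2})$.

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Every term of $\sigma(u)$ counts triangles through $u$ with exactly two edges in $H$. Consider such a triangle, with $av,bv\in H$ and $a\prec b$.

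If $ab\in M$, the triangle contributes $1$ to $\sigma(v)$, $-1$ to $\sigma(a)$ and $0$ to $\sigma(b)$. If $ab\in Z$, it contributes $2$ to $\sigma(v)$ and $-1$ to each of $\sigma(a)$ and $\sigma(b)$. In both cases its total contribution is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surplus}]
Let $B=\{u\}\cup N_H(u)$, and let $I$ have its final value. The candidates $\{w\in N_M(u):w\prec u\}$ split into $I$ and the set $D$ of paired vertices. The set $D$ is a disjoint union of non-adjacent pairs. We proceed in three steps.

\emph{Step 1: the surplus of $B$.}
The only negative contributions to $s(B)$ come from edges $vw\in H$ with $v\in B$ and $w\notin B$. For such an edge, $v\in N_H(u)$. Applying~\eqref{eq:p1} at $v$ shows that $w$ is adjacent to $u$, so $w\in N_M(u)\cup N_Z(u)$. For each such $w$ there are exactly $c(u,w)$ of these edges.

Among the positive contributions, we keep only those of the edges inside $N_H(u)$ and of the edges of $Z$ between $N_H(u)$ and $D$. This gives
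\begin{align}
s(B)&\ge m_u+2k_u+\sum_{w\in D}\zeta(u,w)-\sum_{w\in N_M(u)\cup N_Z(u)}c(u,w)\notag\\
&=\sigma(u)+\sum_{w\in D}\big(\zeta(u,w)-c(u,w)\big)-\sum_{w\in I}c(u,w).\label{eq:step1}
\end{align}

\emph{Step 2: the paired vertices.}
Let $w$ and $w'$ be paired, and let $v\in N_H(u)\cap N_H(w)$. Since $uv\in H$ and $uw'\in M$, implication~\eqref{eq:p1} gives $vw'\in E$. Since $vw\in H$ and $ww'\notin E$, implication~\eqref{eq:p2} then gives $vw'\in Z$.

Hence $c(u,w)\le\zeta(u,w')$, and by symmetry $c(u,w')\le\zeta(u,w)$. Summing over the pairs,
\begin{equation}
\label{eq:step2}
\sum_{w\in D}\big(\zeta(u,w)-c(u,w)\big)\ge0 .
\end{equation}

\emph{Step 3: adding $I$.}
Passing from $B$ to $C_u=B\cup I$ changes only the contributions of edges that meet $I$.

Each $w\in I$ is adjacent to all $h(u)+1$ vertices of $B$. These edges had one endpoint in the set and now have two. So each of their contributions increases by $1$, whatever the type of the edge.

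An edge that meets $I$ but not $B$ contributed $0$ before. It now contributes at least $-1$ if it is in $H$, and at least $0$ otherwise. Each $w\in I$ has exactly $h(w)-c(u,w)$ edges of $H$ that do not meet $B$, and $h(w)\le h(u)$ because $w\prec u$. Therefore
\begin{equation}
\label{eq:step3}
s(C_u)-s(B)\ge\sum_{w\in I}\big(h(u)+1-h(w)+c(u,w)\big)\ge\sum_{w\in I}c(u,w).
\end{equation}

Combining Eqs.~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3} gives $s(C_u)\ge\sigma(u)$.
\end{proof}

\ptitle{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Apply Theorem~\ref{thm:pivot} to an optimal half-integral cover from Lemma~\ref{lem:cover}. The output is a partition into cliques of expected cost at most $2\,\lpstc$, so $\optcd\le2\,\lpstc$. Since $t=\bigO(m^{3/2})$, the running time is $\bigO(n+m^2)$. This proves (i).

For (ii), use Lemma~\ref{lem:cover} with $k=\lceil2/\epsilon\rceil$. The expected cost is at most $2(1+1/k)\,\lpstc\le(2+\epsilon)\,\lpstc$, and the time is $\bigO(n+m^{3/2}/\epsilon)$.

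Only the pivot procedure is randomized, and Theorem~\ref{thm:pivot} gives its deterministic version.
\end{proof}

\ptitle{Proof of Theorem~\ref{thm:clique}}
\begin{proof}
Let $(x,z)$ be an optimal solution to $\lpclq$, and let $P_1$ and $P_2$ be the partitions in Algorithm~\ref{algo:clique}. Lemma~\ref{lem:kt} bounds the cost of $P_1$. The cost of $P_2$ is at most $2\,\lpstc$ by Theorem~\ref{thm:main}. Since $x$ is feasible for $\lpstc$, Lemma~\ref{lem:quad} applies to it. The cheaper partition therefore costs at most
\[
\frac34\sum_{e\in E}\frac{2x_e}{1+x_e}+\frac14\sum_{e\in E}\frac{6x_e^2}{1+x_e}
=\frac32\sum_{e\in E}\frac{x_e+x_e^2}{1+x_e}
=\frac32\,\lpclq .
\]
This proves $\optcd\le\frac32\,\lpclq$ for every graph.

As $\lpclq\le\optcd$, Algorithm~\ref{algo:clique} is a $\frac32$-approximation. By Lemma~\ref{lem:solve}, it runs in polynomial time whenever maximum-weight cliques can be found in polynomial time. For bounded clique number this is done by enumeration. For perfect graphs it is a theorem of \citet[Chapter~9]{gls}.
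\end{proof}

\end{document}
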